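\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rank}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\baselineskip=15pt

\title[Positivity on flag bundles over a curve]{A short proof of the
positivity criterion for Grassmann and flag bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be a vector bundle on a smooth projective curve, in any
characteristic. Biswas and Parameswaran showed that the sign of one
Harder--Narasimhan invariant decides whether the tautological line bundle
on a Grassmann bundle of $E$ is ample, nef but not ample, or not nef. We
give a short proof, in which quotients of nearly minimal degree are built
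by lowering the rank one step at a time. The only intersection number needed is
the top self-intersection on a projective bundle. The same construction
gives the nef cones of all flag bundles of $E$.
\end{abstract}

\maketitle

\section{Introduction}

Miyaoka described the nef cone of the projectivization of a semistable
bundle on a curve in characteristic zero \cite[Theorem 3.1]{Mi}. Biswas and
Parameswaran extended the description to the Grassmann and flag bundles of
an arbitrary vector bundle, in every characteristic \cite{BP}. The purpose
of this note is to give a simpler proof of their theorem.

Let $X$ be an irreducible smooth projective curve over an algebraically
closed field $k$, and let $E$ be a vector bundle of rank $n\geq 2$ on $X$.
Write $F_X$ for the absolute Frobenius morphism if ${\rm char}(k)=p>0$, and
for the identity otherwise. A bundle is \emph{strongly semistable} if its
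pullback by $F_X^j$ is semistable for every $j\geq 0$. Choose $\delta\geq 0$
such that in the Harder--Narasimhan filtration
\begin{equation}\label{hn}
0=V_0\subset V_1\subset\cdots\subset V_d=V:=(F_X^\delta)^*E
\end{equation}
all the bundles $W_i:=V_i/V_{i-1}$ are strongly semistable. Such a $\delta$
exists by \cite[Theorem 2.7]{La1}; this fact serves only to formulate the
result. For $1\leq r\leq n$, define $t$ and $s$ by
\begin{equation}\label{ts}
r=\rk(V/V_t)+s,\qquad 1\leq s\leq \rk(W_t),
\end{equation}
and put
\begin{equation}\label{theta}
\theta_{E,r}:=s\cdot\mu(W_t)+\deg(V/V_t),
\end{equation}
where $\mu=\deg/\rk$ is the slope. For $1\leq r\leq n-1$, let $\Gr_r(E)$ be
the bundle of rank $r$ quotients of $E$, and let $\cO_{\Gr_r(E)}(1)$ be the
determinant of the universal quotient.

\begin{theorem}[{\cite[Theorem 1.1]{BP}}]\label{thm0}
The line bundle $\cO_{\Gr_r(E)}(1)$ is ample if $\theta_{E,r}>0$, is nef but
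not ample if $\theta_{E,r}=0$, and is not nef if $\theta_{E,r}<0$.
\end{theorem}

This is proved in Section \ref{s3} (see Theorem \ref{thm1}). The nef cones
of the Grassmann and flag bundles are deduced in Sections \ref{s4} and
\ref{s5}.

The proof in \cite{BP} treats the three cases separately. It uses the
theorem of Ramanan and Ramanathan on the semistability of associated bundles
\cite{RR}, the approximation theorem of Parameswaran and Subramanian
\cite{PS}, and, when $\theta_{E,r}=0$, a bound on the sections of powers of a
relative anticanonical bundle. More general results, for $G/P$-bundles, were
obtained by Fan, Luo and Qu \cite{FLQ} in characteristic zero and by Chen and
Yuan \cite{CY} in positive characteristic. They rest on Harder--Narasimhan
filtrations of bundles associated to representations, and on Balla\"y's
theorem on the essential minimum \cite{Ba}. None of these results is used
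here.

All three cases will follow from one formula, for the infimum of the
normalized degrees of rank $r$ quotients of $E$ over finite covers of $X$.
Up to replacing quotients by their kernels, the formula is due to
Parameswaran and Subramanian \cite{PS}. Its lower bound is the usual
Harder--Narasimhan inequality (cf.\ \cite{Sh}). For the upper bound, the
known construction takes complete intersection curves in a Grassmann bundle
and computes their degrees with the Pl\"ucker class; see \cite{PS} and
\cite[Theorem 3.1]{La2}. Our simplification is to replace it by the following
observation. \emph{After a finite cover, any vector bundle has a quotient of
corank one whose slope exceeds its own by as little as we please.} No
semistability is required, so the step can be repeated. It yields a complete
flag that is nearly optimal for all $r$ at once, which is what the case of
flag bundles needs.

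The observation comes from the vanishing of the top power of Miyaoka's class
on a projective bundle \cite{Mi}. Bruzzo and Hern\'andez Ruip\'erez applied
this vanishing to projectivized quotient bundles in the proof of
\cite[Theorem 1.2]{BH}. The corank one step is a geometric counterpart of the
absolute Siegel lemma \cite{RT}, \cite{Zh}, and its iteration is analogous to
Rankin's inequality for generalized Hermite constants \cite{Ra}.

\section{Preliminaries}

Curves are irreducible, smooth and projective. A \emph{cover} is a
nonconstant $k$-morphism of curves. Any two covers of a curve are dominated
by a third, obtained from a compositum of the function fields.

For a cover $f:Y\longrightarrow X$ and a coherent sheaf $W$ on $Y$, set
$$
\deg_X(W):=\frac{\deg(W)}{\deg(f)},\qquad
\mu_X(W):=\frac{\deg_X(W)}{\rk(W)},
$$
the latter when $\rk(W)>0$. These numbers do not change when $W$ is pulled
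back to a cover of $Y$.

Put $q=p^\delta$ in positive characteristic, and $q=1$ otherwise. Let $X_0$
be the scheme $X$, with the $k$-structure for which
$F_X^\delta:X_0\longrightarrow X$ is a $k$-morphism. It is a cover of degree
$q$, and we regard \eqref{hn} as a filtration on $X_0$. Since $k$ is perfect,
this affects neither degrees nor semistability. List the numbers
$\mu_X(W_i)=\mu(W_i)/q$, each repeated $\rk(W_i)$ times, in increasing order
as $a_1\leq\cdots\leq a_n$. The slopes $\mu(W_i)$ decrease with $i$, so
\eqref{theta} says that
\begin{equation}\label{tau}
\tau_r:=\frac{\theta_{E,r}}{q}=s\cdot\mu_X(W_t)+\deg_X(V/V_t)
=a_1+\cdots+a_r .
\end{equation}

The next two lemmas are standard; we recall their proofs.

\begin{lemma}\label{pull}
If $W$ is a strongly semistable bundle on a curve $C$, then $g^*W$ is
semistable for every cover $g:Y\longrightarrow C$.
\end{lemma}

\begin{proof}
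A destabilizing subbundle remains destabilizing on a further cover, so we may
assume that $k(Y)/k(C)$ is normal. Then $g$ factors as
$Y\longrightarrow C'\longrightarrow C$, with the first map Galois and the
second purely inseparable. The second is an iterate of Frobenius
\cite[IV, Proposition 2.5]{Ha}, so the pullback $W'$ of $W$ to $C'$ is
semistable. The maximal destabilizing subbundle $S$ of $g^*W$ is unique, hence
Galois invariant. Its generic fiber therefore descends to $k(C')$, and $S$ is
the pullback of a subbundle of $W'$. Hence $\mu(S)\leq\mu(g^*W)$.
\end{proof}

We use the basic facts on real divisor classes on a projective variety
\cite{Kl}: the ample classes form an open convex cone, an ample class has
positive top self-intersection, and the sum of a nef class and an ample class
is ample.

Let $\pi:Z\longrightarrow C$ be a surjective morphism from a projective
variety to a curve. We always write $\Phi$ for the numerical class of a
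fiber. For the class $\xi$ of a $\pi$-ample line bundle, define
$$
\lambda(\xi):=\inf_{\phi}\frac{\deg(\phi^*\xi)}{\deg(\pi\circ\phi)},
$$
where $\phi:Y\longrightarrow Z$ runs over the morphisms for which
$\pi\circ\phi$ is a cover.

\begin{lemma}\label{crit}
For $c\in\mathbb R$, the class $\xi-c\Phi$ is nef if and only if
$c\leq\lambda(\xi)$, and ample if and only if $c<\lambda(\xi)$.
\end{lemma}

\begin{proof}
The class is positive on curves in fibers, and
$\deg(\phi^*\Phi)=\deg(\pi\circ\phi)$. This gives the first assertion. If
$\xi-c\Phi$ is ample, it stays ample when $c$ is slightly increased, so
$c<\lambda(\xi)$. Conversely, suppose that $c<c'\leq\lambda(\xi)$. By relative
ampleness, $\xi-c''\Phi$ is ample for some $c''<c$. Then $\xi-c\Phi$ is a
combination, with positive coefficients, of this ample class and the nef class
$\xi-c'\Phi$. So it is ample.
\end{proof}

\section{The criterion for nefness and ampleness}\label{s3}

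We first bound the degrees of quotients from below.

\begin{lemma}\label{lower}
Let $f:Y\longrightarrow X$ be a cover, and let $Q$ be a quotient bundle of
$f^*E$ of rank $r$. Then $\deg_X(Q)\geq\tau_r$.
\end{lemma}

\begin{proof}
Passing to a further cover, we may assume that $f$ factors through a cover
$g:Y\longrightarrow X_0$, so that $f^*E=g^*V$. Filter $Q$ by the images of the
$g^*V_i$. The $i$-th graded piece is a quotient sheaf of $g^*W_i$, of some rank
$s_i\leq\rk(W_i)$, and $\sum_i s_i=r$. The bundle $g^*W_i$ is semistable by
Lemma \ref{pull}, and torsion contributes nonnegatively to the degree. Hence
$$
\deg_X(Q)\geq\sum_{i=1}^d s_i\cdot\mu_X(W_i).
$$
The right side is a sum of $r$ terms of the list $a_1,\ldots,a_n$, so it is at
least $a_1+\cdots+a_r=\tau_r$.
\end{proof}

The following lemma is the step that we shall iterate.

\begin{lemma}\label{step}
Let $W$ be any vector bundle of rank $m\geq 2$ on a cover $Y$ of $X$, and let
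$\epsilon>0$. There are a cover $g:Y'\longrightarrow Y$ and a quotient bundle
$Q$ of $g^*W$ of rank $m-1$ such that $\mu_X(Q)<\mu_X(W)+\epsilon$.
\end{lemma}

\begin{proof}
Let $\xi$ be the class of $\cO(1)$ on the bundle
${\mathbb P}(W^*)\longrightarrow Y$ of rank one quotients of $W^*$. We have
$\xi^m=\deg(W^*)=-m\mu(W)$, $\xi^{m-1}\cdot\Phi=1$ and $\Phi^2=0$. Therefore
$$
(\xi+\mu(W)\Phi)^m=0 .
$$
So $\xi+\mu(W)\Phi$ is not ample, and Lemma \ref{crit} gives
$\lambda(\xi)\leq-\mu(W)$. By the definition of $\lambda$, there are a cover
$g:Y'\longrightarrow Y$ and a quotient line bundle $M$ of $g^*W^*$ with
$\deg(M)/\deg(g)<-\mu(W)+\epsilon$. Dividing by the degree of $Y$ over $X$,
which is at least one, we get $\deg_X(M)<-\mu_X(W)+\epsilon$. Now $M^*$ is a
line subbundle of $g^*W$, and $Q:=g^*W/M^*$ satisfies
$$
\deg_X(Q)=m\cdot\mu_X(W)+\deg_X(M)<(m-1)\mu_X(W)+\epsilon .
$$
Divide by $m-1$.
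\end{proof}

\begin{lemma}\label{upper}
For every $\epsilon>0$, there are a cover $f:Y\longrightarrow X$ and
surjections of vector bundles
$$
f^*E=Q_n\longrightarrow Q_{n-1}\longrightarrow\cdots\longrightarrow Q_1
$$
such that $\rk(Q_r)=r$ and $\deg_X(Q_r)<\tau_r+\epsilon$ for all $r$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{step}, with $\epsilon/n^2$ in place of $\epsilon$, to $W_1$,
then to the resulting quotient, and so on down to rank one. Do the same for
$W_2,\ldots,W_d$ in turn, at each step pulling everything back to the new
cover. We obtain a cover $g:Y\longrightarrow X_0$ and, for each $t$, a chain of
successive quotient bundles $W_{t,s}$ of $g^*W_t$, where
$1\leq s\leq\rk(W_t)$, with
$$
\rk(W_{t,s})=s,\qquad \mu_X(W_{t,s})<\mu_X(W_t)+\epsilon/n .
$$
Let $f=F_X^\delta\circ g$. Given $r$, take $t$ and $s$ as in \eqref{ts}, and
let $Q_r$ be the quotient of $f^*E=g^*V$ by the kernel of
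$g^*V_t\longrightarrow W_{t,s}$. These kernels are nested, so the $Q_r$ form a
chain. From the exact sequence
$$
0\longrightarrow W_{t,s}\longrightarrow Q_r\longrightarrow g^*(V/V_t)
\longrightarrow 0
$$
and \eqref{tau}, we see that $Q_r$ is a bundle of rank $r$ with
$\deg_X(Q_r)<\tau_r+s\epsilon/n\leq\tau_r+\epsilon$.
\end{proof}

Fix $1\leq r\leq n-1$, and let $\xi_r$ be the class of the relatively ample
line bundle $\cO_{\Gr_r(E)}(1)$.

\begin{theorem}\label{thm1}
For $c\in\mathbb R$, the class $\xi_r-c\Phi$ is nef if and only if
$c\leq\theta_{E,r}/q$, and ample if and only if $c<\theta_{E,r}/q$. In
particular, taking $c=0$, Theorem \ref{thm0} holds.
\end{theorem}

\begin{proof}
A morphism $\phi:Y\longrightarrow\Gr_r(E)$ over a cover
$f:Y\longrightarrow X$ is the same as a rank $r$ quotient bundle $Q$ of $f^*E$,
and $\deg(\phi^*\xi_r)=\deg(Q)$. So Lemmas \ref{lower} and \ref{upper} give
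$\lambda(\xi_r)=\tau_r=\theta_{E,r}/q$. Now apply Lemma \ref{crit}.
\end{proof}

\section{The nef cone of a Grassmann bundle}\label{s4}

The classes $\Phi$ and $\omega_r:=\xi_r-\tau_r\Phi$ form a basis of the real
N\'eron--Severi space $\NS(\Gr_r(E))_{\mathbb R}$. The following statement
covers both of the characteristic cases of \cite[Section 4]{BP}.

\begin{proposition}\label{grass}
The nef cone of $\Gr_r(E)$ is generated by $\omega_r$ and $\Phi$.
\end{proposition}

\begin{proof}
The class $\Phi$ is nef, and so is $\omega_r$ by Theorem \ref{thm1}. Suppose
that $a\omega_r+b\Phi$ is nef. Restriction to a fiber gives $a\geq0$. If $a=0$,
then clearly $b\geq 0$. If $a>0$, then $\xi_r-(\tau_r-b/a)\Phi$ is nef, and
Theorem \ref{thm1} gives $b\geq0$.
\end{proof}

\section{The nef cone of a flag bundle}\label{s5}

Let $0<r_1<\cdots<r_\nu<n$, and let $\Fl(E)\longrightarrow X$ be the bundle of
flags
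$$
E_x=S_0\supset S_1\supset\cdots\supset S_\nu\supset S_{\nu+1}=0
$$
with $\dim(E_x/S_i)=r_i$ for $1\leq i\leq\nu$. Denote by $\widetilde\omega_i$
the pullback of $\omega_{r_i}$ under the projection
$\Fl(E)\longrightarrow\Gr_{r_i}(E)$. The Picard group of $\Fl(E)$ is generated
by ${\rm Pic}(X)$ and the determinants of the universal quotients. Hence
$\widetilde\omega_1,\ldots,\widetilde\omega_\nu,\Phi$ span
$\NS(\Fl(E))_{\mathbb R}$.

\begin{theorem}[{\cite[Theorem 5.1]{BP}}]\label{flag}
The nef cone of $\Fl(E)$ is generated by
$\widetilde\omega_1,\ldots,\widetilde\omega_\nu$ and $\Phi$.
\end{theorem}

\begin{proof}
These classes are pullbacks of nef classes, so they are nef. Conversely,
suppose that $D=\sum_i b_i\widetilde\omega_i+b\Phi$ is nef.

In one fiber, fix the $S_j$ with $j\neq i$, and let $S_i$ move in a pencil of
subspaces between $S_{i+1}$ and $S_{i-1}$. On the resulting line,
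$\widetilde\omega_i$ has degree one, while $\Phi$ and the other
$\widetilde\omega_j$ have degree zero. Thus $b_i\geq0$.

Given $\epsilon>0$, the quotients $Q_{r_1},\ldots,Q_{r_\nu}$ of Lemma
\ref{upper} define a morphism $\phi:Y\longrightarrow\Fl(E)$ over $f$, and
$$
0\leq\frac{\deg(\phi^*D)}{\deg(f)}
=b+\sum_{i=1}^\nu b_i\bigl(\deg_X(Q_{r_i})-\tau_{r_i}\bigr)
\leq b+\epsilon\sum_{i=1}^\nu b_i .
$$
Letting $\epsilon$ tend to zero, we get $b\geq0$.
\end{proof}

\end{document}
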